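\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Latin hypercubes with few transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A latin hypercube of dimension $d$ and order $n$ can have as many as $(1+o(1))^n\, n!^d/n^n$ transversals, and Wanless conjectured that it has at least one whenever $d$ or $n$ is odd. We show that in every dimension $d\geq3$ the minimum number of transversals is exponentially smaller than the maximum. The saving is a factor $(1/2+o(1))^n$ for even $n$ and $(27/32+o(1))^n$ for odd $n$. The constant $1/2$ is best possible within a natural class of periodic perturbations of the cyclic hypercube.
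\end{abstract}

\maketitle

\section{Introduction}

A \emph{latin hypercube} of dimension $d$ and order $n$ is a map $L\colon X^d\to X$, where $|X|=n$, which is a bijection in each variable when the others are fixed. A \emph{diagonal} is a set of $n$ cells of $X^d$, no two of which agree in any coordinate. A \emph{transversal} is a diagonal on which $L$ takes $n$ different values.

There are $n!^{d-1}$ diagonals, and $n$ independent uniform symbols are distinct with probability $n!/n^n$. A first guess at the number of transversals is therefore
\[
 N_d(n)=n!^d/n^n .
\]
For fixed $d$, the maximum number of transversals is indeed $(1+o(1))^nN_d(n)$. The upper bound is due to Taranenko~\cite{Tar} and the lower bound to Glebov and Luria~\cite{GL}.

This paper concerns the minimum, which we denote by $t_d(n)$. If $d$ and $n$ are both even then $t_d(n)=0$, as the cyclic hypercube $x_1+\cdots+x_d \pmod n$ shows. Wanless~\cite{Wan} conjectured that $t_d(n)>0$ in all other cases; for $d=2$ this is Ryser's conjecture. One may ask whether, when $d$ or $n$ is odd, the minimum even has the same exponential order as the maximum.

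For squares, the problem of bounding $t_2(n)$ from above was raised in~\cite{Wan}. Dai, Divoux and Kelly~\cite{DDK} obtained the first exponential gap, for $n\equiv3\pmod 6$, using squares of Egan and Wanless~\cite{EW}. For the same orders, Luria~\cite{Lur} improved their bound to $t_2(n)\leq(2/3+o(1))^nN_2(n)$. We know of no corresponding result for $d\geq3$. Our main theorem answers the question negatively in every such dimension, with no congruence condition on $n$.

\begin{theorem}\label{thm:main}
Fix $d\geq3$. Then, as $n\to\infty$,
\[
 t_d(n)\leq
 \begin{cases}
 (1/2+o(1))^n\,N_d(n) & \text{if $n$ is even},\\
 (27/32+o(1))^n\,N_d(n) & \text{if $n$ is odd}.
 \end{cases}
\]
\end{theorem}

For even orders and odd $d\geq5$ we can count the transversals in our examples asymptotically.

\begin{theorem}\label{thm:precise}
Fix an odd $d\geq5$. For even $n\to\infty$ there is a latin hypercube of dimension $d$ and order $n$ with
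\[
 \bigl(\sqrt{2\pi}+o(1)\bigr)\,n^{3/2}\,2^{-n}N_d(n)
\]
transversals.
\end{theorem}

These examples are obtained by cutting the cyclic hypercube into blocks and shifting the symbols in some of the blocks. Luria~\cite{Lur} used this device for squares, with a $3\times3$ array of blocks. It is tempting to try for a smaller constant by using more blocks, larger shifts or more coordinates. The next result shows that this cannot succeed as long as two coordinates are left alone. We write $\ZZ_n=\ZZ/n\ZZ$.

\begin{theorem}\label{thm:periodic}
Fix $d\geq4$, $q\geq1$ and a function $g\colon\ZZ_q^{d-2}\to\ZZ$. Let $n$ be a sufficiently large multiple of $q$, and suppose that $d$ or $n$ is odd. Then the latin hypercube
\[
 x_1+\cdots+x_d+q\,g(x_1\bmod q,\dots,x_{d-2}\bmod q)
\]
on $\ZZ_n$ has at least $n^{-O(1)}2^{-n}N_d(n)$ transversals.
\end{theorem}

We prove no lower bound for general hypercubes. In particular, we do not resolve Wanless's conjecture or determine the exponential growth rate of $t_d(n)$, and we do not claim that $27/32$ is optimal.

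\section{Outline}\label{sec:outline}

From now on we assume that $d$ or $n$ is odd, and we take $X=\ZZ_n$. Let $\sigma$ be the sum of all elements of $\ZZ_n$. Then $2\sigma=0$, and $\sigma=0$ if $n$ is odd, so
\begin{equation}\label{eq:sigma}
 (d-1)\sigma=0.
\end{equation}

Given a latin hypercube $c$ of dimension $r<d$ on $\ZZ_n$, define a latin hypercube of dimension $d$ by
\[
 L_c(x_1,\dots,x_d)=c(x_1,\dots,x_r)+x_{r+1}+\cdots+x_d .
\]
Call a diagonal $D$ of $\ZZ_n^r$ \emph{admissible} if $\sum_{x\in D}c(x)=r\sigma$, and let $p(c)$ be the proportion of diagonals that are admissible. When $r=2$, a diagonal is admissible exactly when its symbols sum to zero.

\subsection{From diagonals to transversals}

Every transversal of $L_c$ projects to an admissible diagonal of $c$. This is a form of the summation argument known as the Delta lemma (see~\cite{Wan}). The number of transversals is essentially governed by this one constraint.

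\begin{proposition}\label{prop:lift}
Let $T$ be the number of transversals of $L_c$. The following hold as $n\to\infty$, uniformly in $c$.
\begin{enumerate}
\item If $d\geq r+2$ then
\[
 e^{-1/2}-o(1)\leq\frac{T}{p(c)\,n\,N_d(n)}\leq1+o(1)
\]
whenever $p(c)>0$, and $T=0$ otherwise.
\item If $d\geq r+3$ then $T=(1+o(1))\,p(c)\,n\,N_d(n)$.
\item If $r=2$ and $d=3$ then $T\leq\bigl(e^{o(n)}p(c)+10^{-n}\bigr)N_3(n)$.
\end{enumerate}
\end{proposition}

\subsection{Squares with few zero-sum diagonals}

It remains to find latin squares in which a random diagonal is exponentially unlikely to sum to zero. We use squares that differ from the cyclic square by bounded amounts, arranged so that the sum along a typical diagonal is close to $n/2$. A zero sum is then a large deviation.

\begin{proposition}\label{prop:even}
For every even $n$ there is a latin square $c$ on $\ZZ_n$ with $p(c)=2\binom{n}{n/2}^{-1}$.
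\end{proposition}

This construction groups the rows and columns in pairs. When $n$ is odd, one row and one column are left over, and we compensate by using a different pattern in half of the square.

\begin{proposition}\label{prop:odd}
For every odd $n\geq3$ there is a latin square $c$ on $\ZZ_n$ with $p(c)\leq n^{O(1)}(27/32)^n$.
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}}

Let $c$ be the square from Proposition~\ref{prop:even} or~\ref{prop:odd}, according to the parity of $n$. For even $n$, Stirling's formula gives
\[
 p(c)=(1+o(1))\sqrt{2\pi n}\;2^{-n}.
\]
Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:lift}(1) if $d\geq4$, and from Proposition~\ref{prop:lift}(3) if $d=3$. Theorem~\ref{thm:precise} follows from Proposition~\ref{prop:lift}(2). \qed

\subsection{Layout of the paper}

The three propositions are proved in Sections~\ref{sec:lift}, \ref{sec:even} and~\ref{sec:odd}. Section~\ref{sec:periodic} contains the proof of Theorem~\ref{thm:periodic}.

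\section{From diagonals to transversals}\label{sec:lift}

We use two known counting results. The first was proved by Eberhard, extending the Fourier-analytic method of Eberhard, Manners and Mrazovi\'c~\cite{EMM}.

\begin{theorem}[Eberhard~\cite{Eb}]\label{thm:eberhard}
Let $f\colon[n]\to\ZZ_n$ satisfy $\sum_if(i)=\sigma$. The number of triples of bijections $\alpha,\beta,\gamma\colon[n]\to\ZZ_n$ with $\alpha+\beta+\gamma=f$ is
\[
 \bigl(\frakS(f)+o(1)\bigr)\frac{n!^3}{n^{n-1}},
 \qquad\text{where}\quad
 \frakS(f)=\exp\Bigl(-\frac1{2n^2}\sum_{z\in\ZZ_n}|f^{-1}(z)|^2\Bigr).
\]
The error term is uniform in $f$.
\end{theorem}

\begin{theorem}[{Luria~\cite[Theorem~3.1]{LurQ}}]\label{thm:entropy}
A $k$-regular $3$-uniform hypergraph on $3n$ vertices, with $k\to\infty$ and maximum codegree $o(k)$, has at most $\bigl((1+o(1))k/e^2\bigr)^n$ perfect matchings.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
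Fix a bijection $\pi_1\colon[n]\to\ZZ_n$. Transversals of $L_c$ correspond to tuples of bijections $\pi_0,\pi_2,\dots,\pi_d\colon[n]\to\ZZ_n$ such that
\begin{equation}\label{eq:transversal}
 c(\pi_1,\dots,\pi_r)+\pi_{r+1}+\cdots+\pi_d=\pi_0 .
\end{equation}
Summing over $[n]$ and using~\eqref{eq:sigma}, we find that
\[
 \sum_ic(\pi_1(i),\dots,\pi_r(i))=(1-d+r)\sigma=r\sigma .
\]
Thus $(\pi_1,\dots,\pi_r)$ describes an admissible diagonal.

Suppose that $d\geq r+2$. There are $p(c)\,n!^{d-3}$ ways to choose an admissible diagonal together with $\pi_{r+1},\dots,\pi_{d-2}$. For each choice put
\[
 f=c(\pi_1,\dots,\pi_r)+\pi_{r+1}+\cdots+\pi_{d-2}.
\]
Then $\sum_if(i)=(d-2)\sigma=\sigma$, and~\eqref{eq:transversal} says that $f$ is the sum of the three bijections $\pi_0$, $-\pi_{d-1}$ and $-\pi_d$. Since $e^{-1/2}\leq\frakS(f)\leq1$, Theorem~\ref{thm:eberhard} gives (1).

If $d\geq r+3$, fix all the choices except $\pi_{d-2}$, and choose $\pi_{d-2}$ uniformly at random. For $i\neq j$, the difference $\pi_{d-2}(i)-\pi_{d-2}(j)$ is uniform on the nonzero residues. Hence $f(i)=f(j)$ with probability at most $1/(n-1)$, and the mean of $\sum_z|f^{-1}(z)|^2$ is at most $2n$. The mean of $\frakS(f)$ therefore lies between $1-1/n$ and $1$, which gives (2).

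Finally let $r=2$ and $d=3$. For an admissible diagonal put $f=c(\pi_1,\pi_2)$. The solutions $(\pi_3,\pi_0)$ of~\eqref{eq:transversal} are the perfect matchings of the tripartite hypergraph with edges
\[
 (i,\,z,\,f(i)+z)\qquad(i\in[n],\ z\in\ZZ_n).
\]
This hypergraph is $n$-regular, and its maximum codegree is $\max_z|f^{-1}(z)|$. Let $M=\lceil n/\sqrt{\log n}\,\rceil$. By Theorem~\ref{thm:entropy}, the admissible diagonals on which every symbol occurs fewer than $M$ times contribute at most
\[
 p(c)\,n!\,\bigl((1+o(1))n/e^2\bigr)^n=e^{o(n)}p(c)N_3(n)
\]
transversals. There are at most $n\binom nM(n-M)!=n\cdot n!/M!$ diagonals on which some symbol occurs at least $M$ times, and each contributes at most $n!$ transversals. Since $N_3(n)\geq e^{-n}n!^2$ and $(\log M!)/n\to\infty$, their total contribution is at most $10^{-n}N_3(n)$ for large $n$. This proves (3).
\end{proof}

\section{Even order}\label{sec:even}

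\begin{proof}[Proof of Proposition~\ref{prop:even}]
Since $n$ is even, elements of $\ZZ_n$ have a parity. Define
\[
 c(x,y)=
 \begin{cases}
 x+y-2&\text{if $x$ and $y$ are both odd},\\
 x+y&\text{otherwise}.
 \end{cases}
\]
In each odd row or column we have only permuted the even symbols of the cyclic square, so $c$ is latin.

Suppose that a diagonal has $a$ cells with both coordinates odd. Its symbols sum to $2\sigma-2a=-2a$. As $0\leq a\leq n/2$, it is admissible if and only if $a=0$ or $a=n/2$. In the first case it matches the odd rows with the even columns, and in the second it matches them with the odd columns. Each case accounts for $(n/2)!^2$ of the $n!$ diagonals.
\end{proof}

\section{Odd order}\label{sec:odd}

\subsection{The square}

We will specify only which symbols appear in each block of the square. This is enough, by the following case of Hilton's theorem on outline latin squares.

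\begin{theorem}[Hilton~\cite{Hil}]\label{thm:hilton}
Let $R_0,\dots,R_m$ be a partition of $\ZZ_n$ into nonempty sets. For $0\leq i,j\leq m$, let $B_{ij}$ be a multiset of $|R_i||R_j|$ elements of $\ZZ_n$. Suppose that, for each $i$, every element of $\ZZ_n$ occurs exactly $|R_i|$ times in total in $B_{i0},\dots,B_{im}$, and likewise in $B_{0i},\dots,B_{mi}$. Then there is a latin square on $\ZZ_n$ whose multiset of symbols on $R_i\times R_j$ is $B_{ij}$ for all $i,j$.
\end{theorem}

Write $n=2m+1$. Partition $\ZZ_n$ into a singleton $R_0$ and pairs $R_1,\dots,R_m$. With $s=i+j$, define the following multisets of residues modulo $n$:
\begin{equation}\label{eq:blocks}
 B_{ij}=
 \begin{cases}
 \{0\}&\text{if } s=0,\\
 \{2s-1,\,2s\}&\text{if } 1\leq s\leq m \text{ and } ij=0,\\
 \{2s-1,\,2s-1,\,2s,\,2s\}&\text{if } s\leq m \text{ and } ij\neq0,\\
 \{2s-1,\,2s-1,\,2s,\,2s+1\}&\text{if } s=m+1,\\
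 \{2s-2,\,2s-1,\,2s,\,2s+1\}&\text{if } s\geq m+2.
 \end{cases}
\end{equation}

\begin{lemma}
The multisets~\eqref{eq:blocks} satisfy the hypotheses of Theorem~\ref{thm:hilton}.
\end{lemma}

\begin{proof}
The sizes are correct and $B_{ij}=B_{ji}$, so it suffices to count the symbols in $B_{i0},\dots,B_{im}$. Write $P_t=\{2t-1,2t\}$, so that $\{0\},P_1,\dots,P_m$ partition $\ZZ_n$. For $i=0$ these are exactly the blocks.

Now let $i\geq1$. The block with $j=0$ contains $P_i$ once. The blocks with $i<s\leq m$ contain each of $P_{i+1},\dots,P_m$ twice. The block with $s=m+1$ contains $0$ twice and $P_1$ once. For $1\leq t\leq i-1$, the block with $s=m+1+t$ contains $P_t$ and $P_{t+1}$ once each. In total every symbol occurs twice.
\end{proof}

Let $c$ be a resulting latin square. For $(x,y)\in R_i\times R_j$, let $\tilde c(x,y)$ be the integer representing $c(x,y)$ in the list~\eqref{eq:blocks}, and put
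\[
 \delta(x,y)=\tilde c(x,y)-2(i+j)+\tfrac12\in\{\pm\tfrac12,\pm\tfrac32\}.
\]

\begin{lemma}\label{lem:far}
Every admissible diagonal $D$ of $c$ satisfies $\bigl|\sum_D\delta\bigr|\geq n/2-1$.
\end{lemma}

\begin{proof}
The block indices $i$ of the rows sum to $m(m+1)$, as do those of the columns. Hence
\[
 \sum_D\tilde c=4m(m+1)-\frac n2+\sum_D\delta=n^2-1-\frac n2+\sum_D\delta .
\]
If $D$ is admissible then the left-hand side is a multiple of $n$, so $\sum_D\delta\in n/2+1+n\ZZ$.
\end{proof}

\subsection{The large deviation estimate}

We need a standard weighted consequence of Br\'egman's inequality~\cite{Bre}. That inequality states that a zero--one matrix with positive row sums $r_1,\dots,r_n$ has permanent at most $\prod_x(r_x!)^{1/r_x}$.

\begin{lemma}\label{lem:per}
Let $V$ be a fixed finite set of positive reals. If $A$ is an $n\times n$ matrix, $n\geq2$, with entries in $V$ and mean entry $a$, then $\per A\leq n^{O(1)}a^n\,n!$.
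\end{lemma}

\begin{proof}
Let $r_{x,v}$ be the number of entries equal to $v$ in row $x$. By Stirling's formula, $(r!)^{1/r}\leq r/e+C\log n$ for $1\leq r\leq n$, where $C$ is an absolute constant. Given a value $v_x\in V$ for each row, Br\'egman's inequality shows that at most $\prod_x(r_{x,v_x}/e+C\log n)$ diagonals take these values. (If some $r_{x,v_x}$ is zero then none do.) Summing over the values and applying the AM--GM inequality gives
\[
 \per A\leq\prod_x\sum_{v\in V}v\Bigl(\frac{r_{x,v}}e+C\log n\Bigr)
 \leq\Bigl(\frac{an}e+O(\log n)\Bigr)^n .
\]
The lemma follows because $a\geq\min V$ and $n!\geq(n/e)^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
The blocks with $1\leq s\leq m$ contain $2m(m+1)=n^2/2+O(n)$ cells, on which $\delta$ is equidistributed in $\{\pm\frac12\}$. The blocks with $s\geq m+2$ contain $2m(m-1)=n^2/2+O(n)$ cells, on which $\delta$ is equidistributed in $\{\pm\frac12,\pm\frac32\}$. Only $O(n)$ cells remain. Each of the two matrices $A_\pm=(2^{\pm\delta(x,y)})$ therefore has mean entry
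\[
 \frac{2^{-3/2}+3\cdot2^{-1/2}+3\cdot2^{1/2}+2^{3/2}}8+O(1/n)=\frac{27}{16\sqrt2}+O(1/n).
\]
By Lemma~\ref{lem:far}, every admissible diagonal contributes at least $2^{n/2-1}$ to $\per A_++\per A_-$. So, by Lemma~\ref{lem:per},
\[
 p(c)\leq2^{1-n/2}\,\frac{\per A_++\per A_-}{n!}\leq n^{O(1)}\Bigl(\frac{27}{32}\Bigr)^n.\qedhere
\]
\end{proof}

\section{Periodic perturbations}\label{sec:periodic}

The constant $1/2$ in Theorem~\ref{thm:periodic} has a simple source. A probability distribution can be reweighted so that its mean becomes its original median, without more than doubling any probability. For an integer-valued random variable, the median can be taken to be an integer.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Put $r=d-2$ and $n=qm$, and let
\[
 c(x)=x_1+\cdots+x_r+q\,g(x\bmod q)\qquad(x\in\ZZ_n^r).
\]
As a function of any one variable, $c$ maps each residue class modulo $q$ bijectively onto a residue class, and it permutes the classes. So $c$ is latin, and the hypercube in the theorem is $L_c$. A diagonal of $\ZZ_n^r$ is admissible if and only if the sum of $g$ along it is divisible by $m$. By Proposition~\ref{prop:lift}(1), it suffices to show that $p(c)\geq n^{-O(1)}2^{-n}$.

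Let $\cD$ be the set of diagonals of $\ZZ_q^r$, and write $g(D)=\sum_{b\in D}g(b)$ for $D\in\cD$. Choose $D_0\in\cD$ such that the integer $\ell=g(D_0)$ is a median of these sums. The uniform distributions on $\{D:g(D)\leq\ell\}$ and $\{D:g(D)\geq\ell\}$ both give each diagonal probability at most $2/|\cD|$. The mean of $g(D)$ is at most $\ell$ under the first and at least $\ell$ under the second. Some rational convex combination $\nu$ of the two therefore satisfies
\[
 \nu(D)\leq2/|\cD|\quad(D\in\cD),\qquad\sum_D\nu(D)g(D)=\ell .
\]

Let $Q$ be a common denominator of the values of $\nu$; it does not depend on $n$. Write $m=aQ+h$ with $0\leq h<Q$. Form a list of $m$ members of $\cD$ by taking $aQ\nu(D)$ copies of each $D$, and $h$ further copies of $D_0$. For $b\in\ZZ_q^r$, let $w(b)$ be the number of members of the list that contain $b$. Then
\begin{equation}\label{eq:profile}
 \sum_{b\,:\,b_j=u}w(b)=m\quad(j\in[r],\ u\in\ZZ_q),
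 \qquad
 \sum_bw(b)g(b)=m\ell .
\end{equation}
Each $b$ lies in a proportion $q^{1-r}$ of the members of $\cD$, so
\begin{equation}\label{eq:bounded}
 w(b)\leq2n/q^r+Q .
\end{equation}

Consider the diagonals of $\ZZ_n^r$ that have exactly $w(b)$ cells congruent to $b$, for every $b$. By the second equation in~\eqref{eq:profile}, they are all admissible. By the first, they number
\[
 \frac{m!^{qr}}{\prod_bw(b)!}.
\]
Indeed, if we label the cells, then for each coordinate and each residue class there are $m!$ ways to distribute the elements of that class; we then forget the labels.

Since $\sum_bw(b)=n$, Stirling's formula and~\eqref{eq:bounded} give
\[
 \prod_bw(b)!\leq n^{O(1)}\Bigl(\frac{2n}{eq^r}\Bigr)^n,
 \qquad
 m!^{qr}\geq\Bigl(\frac n{eq}\Bigr)^{rn}.
\]
There are thus at least $n^{-O(1)}2^{-n}(n/e)^{(r-1)n}$ admissible diagonals. Dividing by $n!^{r-1}$ gives the required bound on $p(c)$.
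\end{proof}

For odd $d\geq5$, the hypercube built from Section~\ref{sec:even} is the case $q=2$, with $g(b)=-1$ if $b_1=b_2=1$ and $g(b)=0$ otherwise. Theorem~\ref{thm:precise} therefore shows that Theorem~\ref{thm:periodic} is sharp up to the polynomial factor in these dimensions.

\end{document}
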